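\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{\bfseries A short proof of the variance expansion and the Berry--Esseen bound for random polygons in a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform random points in a convex polygon and count the vertices of their convex hull. Gusakova, Reitzner and Th\"ale expanded the expectation and the variance of this number up to the constant term and proved a Berry--Esseen bound of order $(\log n)^{-1/2}$. We give a short, self-contained proof of their theorem. All three assertions are read off from one product formula for the probability generating function, which is obtained directly for a fixed number of points, without Poissonization or floating bodies. Up to logarithmic factors, the argument also improves the errors in both expansions from $n^{-1/4}$ to $n^{-1}$.
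\end{abstract}

\section{Introduction and result}

Consider a convex polygon $P\subset\RR^2$, the container, whose vertices in cyclic order are $v_1,\ldots,v_\ell$. With indices read modulo $\ell$, let $F_i$ be the area of the triangle spanned by $v_{i-1}$, $v_i$ and $v_{i+1}$. We write $P_n$ for the convex hull of $n$ independent uniform random points in $P$ and $f_0(P_n)$ for its number of vertices. The asymptotic behaviour of $f_0(P_n)$ is conveniently expressed through
\[
L_n:=\ell\log n+\sum_{i=1}^\ell\log\Big(\frac{F_i}{\area(P)}\Big).
\]

The study of this random variable goes back to R\'enyi and Sulanke \cite{RS63}, who found that
\[
\EE f_0(P_n)=\frac23L_n+\frac{2\gamma\ell}{3}+o(1),
\]
with $\gamma$ denoting Euler's constant. Groeneboom \cite{Gro88} showed that $f_0(P_n)$ is asymptotically normal with asymptotic variance $\frac{10\ell}{27}\log n$. For a Poisson number of points, B\'ar\'any and Reitzner \cite{BR10} and Pardon \cite{Par11} obtained the rate of convergence $(\log n)^{-1/2}$ up to powers of $\log\log n$. Gusakova, Reitzner and Th\"ale \cite{GRT} removed these powers and identified the constant term of the variance. Our aim is a simpler proof of their main theorem, which we obtain in the following form. As usual, $\Phi$ is the standard normal distribution function.

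\begin{theorem}\label{thm:main}
There is a constant $c>0$, depending only on $P$, such that for all $n\ge4$,
\begin{equation}\label{eq:BE}
\sup_{x\in\RR}\Big|\PP\Big(\frac{f_0(P_n)-\EE f_0(P_n)}{\sqrt{\var f_0(P_n)}}\le x\Big)-\Phi(x)\Big|\le\frac{c}{\sqrt{\log n}}.
\end{equation}
Moreover, as $n\to\infty$,
\begin{align}
\EE f_0(P_n)&=\frac23L_n+\frac{2\gamma\ell}{3}+O\big((\log n)^3n^{-1}\big),\label{eq:mean}\\
\var f_0(P_n)&=\frac{10}{27}L_n+\frac{(10\gamma-2\pi^2)\ell}{27}+O\big((\log n)^4n^{-1}\big).\label{eq:var}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{GRT}, where the errors in \eqref{eq:mean} and \eqref{eq:var} are $O((\log n)^2n^{-1/4})$ and $O((\log n)^4n^{-1/4})$. We leave out $n=3$ only because the variance is then zero, so that the left-hand side of \eqref{eq:BE} is undefined.
\end{remark}

\begin{remark}
The proof expands every cumulant of $f_0(P_n)$ up to its constant term, with error $O((\log n)^{k+2}n^{-1})$ for the cumulant of fixed order $k$; see \eqref{eq:cgf} and \eqref{eq:cauchy}.
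\end{remark}

The proof in \cite{GRT} cuts the boundary of the random polygon into $\ell$ convex chains, one for each corner of $P$. It takes as input Buchta's moment formulas \cite{Bu12} and the Berry--Esseen bound of Gusakova and Th\"ale \cite{GT21} for a single chain. Expectation, variance and Kolmogorov distance are then each carried through a Poissonization, two conditionings and a de-Poissonization, with the help of floating bodies. Recently, Th\"ale \cite{Th26} proved a Berry--Esseen bound for arbitrary planar convex containers, using Pardon's cap estimates, a second-order Poincar\'e inequality and de-Poissonization. His result includes \eqref{eq:BE}, but not the two expansions.

We keep the decomposition of \cite{GRT} but follow only one quantity, the probability generating function. We show that for small complex $\alpha$,
\begin{equation}\label{eq:key}
\EE z^{f_0(P_n)}=\frac{e^{\alpha L_n}}{\Gamma(1+\alpha)^{\ell}}+O\big(n^{\ell|\alpha|-1}(\log n)^2\big),\qquad\text{where}\quad z=\frac{(1+\alpha)(2+\alpha)}2.
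\end{equation}
There is no need for a Poisson process, because the chains are independent as soon as the number of points in each corner is given. A corner with $m$ points contributes approximately a constant times $m^\alpha$. Powers are multiplicative, so the dependence between neighbouring corners reduces to one beta integral for each edge of $P$. These contributions are also bounded by a small power of $n$, so exceptional configurations can simply be discarded.

Formula \eqref{eq:key}, and the merging of the chains that leads to it, appear to be new. The other ingredients are known, and we prove them in the form required. The recursion for a single chain is equivalent to Buchta's formula for its distribution \cite{Bu06}; we derive it by rotating a supporting line, as in \cite{Gro88,Gro12}. Its hypergeometric solution is due to Besau and Th\"ale \cite{BT25} and, independently, to Gusakova and Muranova \cite{GM25}. The resulting asymptotics, and their use for a Berry--Esseen bound for one chain, are in \cite{BT25}. Integration over the contact points of a circumscribed polygon is used in \cite{GRT}, and by Morin \cite{Mor24} for points in convex position. For triangles and parallelograms, the exact distribution of $f_0(P_n)$ was given by Buchta \cite{Bu09}. Finally, the passage from \eqref{eq:key} to Theorem \ref{thm:main} is Hwang's quasi-powers argument \cite{Hw98}.

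\section{Preliminaries}

Square brackets denote convex hulls. If two distinct vertices of the hull of a finite set $\cX$ lie on the boundary of a closed half-plane $H$, then
\begin{equation}\label{eq:cut}
[\cX]\cap H=[\cX\cap H],
\end{equation}
since cutting a convex polygon along a diagonal or an edge creates no new vertices.

Throughout the paper,
\begin{equation}\label{eq:alpha}
\alpha\in\CC,\qquad|\alpha|\le\frac1{4\ell},\qquad z:=\frac{(1+\alpha)(2+\alpha)}2.
\end{equation}
Constants implied by $O(\cdot)$ depend only on $P$. In particular, they depend neither on $\alpha$ nor on the realization of the random points.

Besides Euler's beta integral, we use three classical formulas, which can be found in \cite[Sections 5.7, 5.11 and 15.4]{NIST}. With $(a)_k:=a(a+1)\cdots(a+k-1)$, they read
\begin{align}
\log\Gamma(1+\alpha)&=-\gamma\alpha+\frac{\pi^2}{12}\alpha^2+O(|\alpha|^3),\label{eq:loggamma}\\
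\frac{\Gamma(j+1+\alpha)}{j!}&=j^\alpha\big(1+O(j^{-1})\big)&&\text{for } j\ge1,\label{eq:stirling}\\
\sum_{k=0}^\infty\frac{(a)_k(b)_k}{(2)_k\,k!}&=\frac{\Gamma(2-a-b)}{\Gamma(2-a)\Gamma(2-b)}&&\text{for }\operatorname{Re}(a+b)<2.\label{eq:gauss}
\end{align}
The second comes from Stirling's formula and the third is Gauss's summation theorem. We also use Esseen's smoothing inequality \cite[Section XVI.3]{Fel71}: a centred random variable $Y$ satisfies, for every $T>0$,
\begin{equation}\label{eq:esseen}
\sup_{x\in\RR}|\PP(Y\le x)-\Phi(x)|\le\frac1\pi\int_{-T}^T\frac{|\EE e^{\mathrm{i}tY}-e^{-t^2/2}|}{|t|}\,dt+\frac4T.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

The argument has four steps.
\begin{description}
\item[Step 1:] We find the asymptotics of the generating function of one convex chain.
\item[Step 2:] We cut the boundary of $P_n$ into chains and describe their sizes.
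\item[Step 3:] We average the product of their generating functions, which gives \eqref{eq:key}.
\item[Step 4:] We deduce the theorem by taking the logarithm of \eqref{eq:key}.
\end{description}
After rescaling, $\area(P)=1$. We may suppose that $n$ exceeds a threshold depending only on $P$, because finitely many values of $n$ in \eqref{eq:BE} are covered by enlarging $c$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[gray!25] (0.72,1.2)--(1.2,0)--(4,0)--cycle;
\draw (0,3) node[left]{$A$}--(0,0) node[below]{$V$}--(4,0) node[below]{$B$}--cycle;
\draw (0,3)--(1.2,0) node[below]{$W$};
\draw[dashed] (0.72,1.2)--(4,0);
\fill (0.72,1.2) circle (1.5pt) node[left]{$X$};
\begin{scope}[xshift=6cm]
\draw (0,0) rectangle (5,3);
\filldraw[fill=gray!25] (0.25,0.3) rectangle (4.7,2.8);
\filldraw[fill=white,dashed] (0.25,1.9)--(2.9,0.3)--(4.7,1.4)--(2.2,2.8)--cycle;
\foreach \p in {(0.25,1.9),(2.9,0.3),(4.7,1.4),(2.2,2.8)} \fill \p circle (1.5pt);
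\node at (0.85,1.85){$Z_1$}; \node at (2.9,0.65){$Z_2$};
\node at (4.15,1.4){$Z_3$}; \node at (2.2,2.45){$Z_4$};
\node at (1.25,0.85){$\Delta_1$}; \node at (4.25,0.65){$\Delta_2$};
\node at (4.05,2.35){$\Delta_3$}; \node at (0.7,2.5){$\Delta_4$};
\node at (0.48,0.5){$V_1$};
\node[below] at (0,0){$v_1$}; \node[below] at (5,0){$v_2$};
\node[below] at (2.5,0){$e_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: the recursion of Step 1. Right: the polygon $Q\subset P$ of Step 2 and its corner triangles.}
\label{fig}
\end{figure}

\subsection{Step 1: A single convex chain}

Place $m\ge0$ independent uniform points in a triangle $[A,V,B]$ and form their convex hull together with $A$ and $B$. The part of its boundary that faces $V$ is the convex chain from $A$ to $B$. Let $N_m$ be the number of its vertices other than $A$ and $B$, and put $g_m:=\EE z^{N_m}$, so that $g_0=1$. By affine invariance, $g_m$ does not depend on the triangle. The next lemma is a version of the asymptotics in \cite{BT25}.

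\begin{lemma}\label{lem:chain}
For $m\ge1$,
\[
g_m=C_\alpha m^\alpha+O(m^{|\alpha|-1}),\qquad\text{where}\quad C_\alpha:=\frac{\Gamma(2+2\alpha)}{z\,\Gamma(1+\alpha)^3}.
\]
\end{lemma}

\begin{proof}
Rotate the ray from $A$ through $V$ towards $B$ until it first meets a random point $X$, and let $W$ be the point where it then crosses $[V,B]$; see Figure \ref{fig}. Polar coordinates at $A$ show that, given $W$, the ratio $S:=\|X-A\|/\|W-A\|$ has density $2u$ on $(0,1)$, while the other $m-1$ points are uniform in $[A,W,B]$, independently of each other and of $S$. By \eqref{eq:cut}, the chain consists of $[A,X]$ followed by the chain from $X$ to $B$ in the triangle $[X,W,B]$. This triangle occupies the fraction $1-S$ of $[A,W,B]$, so it receives exactly $k$ of the other points with probability
\[
\binom{m-1}{k}\int_0^1(1-u)^ku^{m-1-k}\,2u\,du=\frac{2(m-k)}{m(m+1)}.
\]
It follows that $m(m+1)g_m=2z\sum_{k<m}(m-k)g_k$. For the formal power series $G(t):=\sum_{m\ge0}g_mt^m$ this means $(1-t)^2(tG)''=2zG$. Since $2z=(1+\alpha)(2+\alpha)$, the substitution $G=(1-t)^{-1-\alpha}H$ gives
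\[
t(1-t)H''+(2+2\alpha t)H'=\alpha(1+\alpha)H.
\]
Hence the coefficients $a_k$ of $H$ satisfy $a_0=1$ and
\[
(k+1)(k+2)\,a_{k+1}=(k-\alpha)(k-1-\alpha)\,a_k.
\]
For $k\ge1$ the right-hand side has modulus at most $k^2|a_k|$. Thus $k^2(k+1)|a_k|$ is non-increasing for $k\geq 1$, and $a_k=O(k^{-3})$. Furthermore, \eqref{eq:gauss} with $a=-\alpha$ and $b=-1-\alpha$ yields
\[
\sum_{k=0}^\infty a_k=\frac{\Gamma(3+2\alpha)}{\Gamma(2+\alpha)\Gamma(3+\alpha)}=\Gamma(1+\alpha)\,C_\alpha.
\]
Expanding $(1-t)^{-1-\alpha}$, we get $\Gamma(1+\alpha)g_m=\sum_{k\ge0}a_kb_{m-k}$, where $b_j:=\Gamma(j+1+\alpha)/j!$ for $j\ge0$ and $b_j:=0$ for $j<0$. Now
\[
b_{m-k}=m^\alpha+O\big((k+1)\,m^{|\alpha|-1}\big)\qquad\text{for all }k\ge0.
\]
For $k\le m/2$ this follows from \eqref{eq:stirling}, and for $k>m/2$ it holds because both $b_{m-k}$ and $m^\alpha$ are $O(m^{|\alpha|})$. Multiplying by $a_k$ and summing over $k$ proves the lemma, as $\sum_k(k+1)|a_k|=O(1)$.
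\end{proof}

\subsection{Step 2: Cutting the boundary into chains}

Let $h_i$ be the signed distance from the line through the edge $e_i:=[v_{i-1},v_i]$, positive inside $P$. For $d=(d_1,\ldots,d_\ell)\in[0,\infty)^\ell$ put
\[
Q(d):=\{y\in\RR^2:h_i(y)\ge d_i\text{ for all }i\}\subset P.
\]
Let $Z_i$ be the almost surely unique sample point at which $h_i$ is smallest. Write $\bZ:=(Z_1,\ldots,Z_\ell)$, $D_i:=h_i(Z_i)$ and $D:=(D_1,\ldots,D_\ell)$, and let $r\le\ell$ be the number of distinct points in $\bZ$.

The polygon $Q:=Q(D)$ contains $P_n$, and each line $\{h_i=D_i\}$ supports both polygons at $Z_i$. Therefore $Q=[V_1,\ldots,V_\ell]$ and $Z_i\in[V_{i-1},V_i]$, where $V_i$ is the intersection of the lines with indices $i$ and $i+1$. So $Q$ is the union of $[Z_1,\ldots,Z_\ell]$ and the corner triangles $\Delta_i:=[Z_i,V_i,Z_{i+1}]$, and these sets have disjoint interiors; see Figure \ref{fig}. If $Z_i=Z_{i+1}$, then $\Delta_i$ is a single point.

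Prescribing $\bZ$ imposes only one condition on the other $n-r$ sample points, namely that they lie in $Q$. Given $\bZ$, they are thus independent and uniform in $Q$. The number $M_i$ of them in $\Delta_i$ is then binomial with mean
\[
\lambda_i:=(n-r)\,\frac{\area(\Delta_i)}{\area(Q)}\le n.
\]
By \eqref{eq:cut}, the vertices of $P_n$ are the $r$ points of $\bZ$ and the inner vertices of the chains from $Z_i$ to $Z_{i+1}$ in $\Delta_i$. Given $\bZ$ and $M_1,\ldots,M_\ell$, these are independent chains of the kind considered in Step 1. This gives the exact identity
\begin{equation}\label{eq:product}
\EE z^{f_0(P_n)}=\EE\Big(z^r\prod_{i=1}^\ell g_{M_i}\Big).
\end{equation}

Choose $\kappa>0$ such that every strip $P\cap\{h_i\le u\}$ has area at least $\kappa u$ for small $u>0$, and define
\[
\tau:=\frac{\log n}{\kappa n},\qquad\cE:=\{r=\ell\text{ and }D_i\le\tau\text{ for all }i\}.
\]

\begin{lemma}\label{lem:corners}
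We have $\PP(\cE)=1-O((\log n)^2n^{-1})$. On $\cE$ we can write
\[
\lambda_i=\Lambda_i\,U_i(1-U_{i+1}),\qquad\Lambda_i=nF_i\,(1+O(\tau)),
\]
where $\Lambda_i$ is a function of $D$ and where, given $\cE$ and $D$, the variables $U_1,\ldots,U_\ell$ are independent and uniform on $(0,1)$.
\end{lemma}

\begin{proof}
First, $\PP(D_i>\tau)\le(1-\kappa\tau)^n\le n^{-1}$. If all $D_i$ are at most $\tau$ but $r<\ell$, then a sample point lies in $P\cap\{h_i\le\tau\}\cap\{h_j\le\tau\}$ for some $i\ne j$. Such a set has area $O(\tau^2)$, being empty if $e_i$ and $e_j$ are parallel. So this event has probability $O(n\tau^2)$, and the first claim follows.

On $\cE$ we have $V_i=v_i+O(\tau)$, so $Q$ has $\ell$ edges of positive length. Define $U_i$ by $Z_i=V_i+U_i(V_{i-1}-V_i)$. Then $\lambda_i=\Lambda_iU_i(1-U_{i+1})$ with
\[
\Lambda_i:=(n-\ell)\,\frac{\area([V_{i-1},V_i,V_{i+1}])}{\area(Q)}=nF_i\,(1+O(\tau)).
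\]
Restricted to $\{r=\ell\}$, the law of $\bZ$ has at $(y_1,\ldots,y_\ell)\in P^\ell$ the density
\[
\frac{n!}{(n-\ell)!}\,\area(Q(d))^{n-\ell}\prod_{i=1}^\ell\mathbf 1\{y_i\in Q(d)\},\qquad\text{where } d_i:=h_i(y_i).
\]
Use $d_i$ and the position in the direction of $e_i$ as Cartesian coordinates of $y_i$. For fixed $d$, the density is constant on the product of the $\ell$ edges of $Q(d)$ and vanishes elsewhere. Given $\cE$ and $D$, the points $Z_i$ are therefore independent and uniform on their edges.
\end{proof}

\subsection{Step 3: The product formula}

\begin{proposition}\label{prop:key}
Formula \eqref{eq:key} holds uniformly for $|\alpha|\le1/(4\ell)$.
\end{proposition}

\begin{proof}
Put $\nu:=n^{\ell|\alpha|}$ and $\Pi:=\prod_ig_{M_i}$. By Lemma \ref{lem:chain}, $\Pi=O(\nu)$ for every realization. Hence \eqref{eq:product} and Lemma \ref{lem:corners} give
\begin{equation}\label{eq:discard}
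\EE z^{f_0(P_n)}=z^\ell\,\EE(\Pi\mid\cE)+O\big(\nu(\log n)^2n^{-1}\big).
\end{equation}

Next we replace each $M_i$ by its conditional mean. Let $\lambda:=\min_i\lambda_i$ and $\theta:=1-1/\log n$. We claim that on $\cE$, an event determined by $\bZ$,
\begin{equation}\label{eq:replace}
\EE(\Pi\mid\bZ)=C_\alpha^\ell\prod_{i=1}^\ell\lambda_i^\alpha+O(\nu\lambda^{-\theta}).
\end{equation}
If $\lambda<1$, this holds because $\Pi=O(\nu)$ and $\prod_i|\lambda_i^\alpha|\le(n/\lambda)^{\ell|\alpha|}\le\nu\lambda^{-\theta}$. If $\lambda\ge1$, write $M_i=\lambda_i(1+\xi_i)$. Then
\begin{equation}\label{eq:taylor}
\Pi=C_\alpha^\ell\Big(1+\alpha\sum_{i=1}^\ell\xi_i\Big)\prod_{i=1}^\ell\lambda_i^\alpha+O\Big(\nu\lambda^{-1}+\nu\sum_{i=1}^\ell\xi_i^2\Big).
\end{equation}
Indeed, when all $|\xi_i|\le1/2$, this is Lemma \ref{lem:chain} combined with Taylor's formula for $\prod_i(1+\xi_i)^\alpha$. Otherwise $1+\sum_i|\xi_i|=O(\sum_i\xi_i^2)$, and the error term absorbs both $\Pi$ and the main term. Since $M_i$ is conditionally binomial, $\EE(\xi_i\mid\bZ)=0$ and $\EE(\xi_i^2\mid\bZ)\le\lambda^{-1}\le\lambda^{-\theta}$. Thus \eqref{eq:taylor} implies \eqref{eq:replace}.

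It remains to average \eqref{eq:replace} by means of Lemma \ref{lem:corners}. For the error term,
\[
\EE(\lambda^{-\theta}\mid\cE)\le\sum_{i=1}^\ell\EE(\lambda_i^{-\theta}\mid\cE)=O\big(n^{-\theta}(1-\theta)^{-2}\big)=O\big((\log n)^2n^{-1}\big).
\]
In the main term we regroup $\prod_iU_i(1-U_{i+1})$ as $\prod_iU_i(1-U_i)$, a product of independent factors. As $\prod_inF_i=e^{L_n}$, this leads to
\[
\EE\Big(\prod_{i=1}^\ell\lambda_i^\alpha\Bigm|\cE\Big)=(1+O(\tau))\,e^{\alpha L_n}\Big(\int_0^1u^\alpha(1-u)^\alpha\,du\Big)^{\ell}.
\]
Finally, $e^{\alpha L_n}=O(\nu)$ and
\[
zC_\alpha\int_0^1u^\alpha(1-u)^\alpha\,du=\frac{\Gamma(2+2\alpha)}{\Gamma(1+\alpha)^3}\cdot\frac{\Gamma(1+\alpha)^2}{\Gamma(2+2\alpha)}=\frac1{\Gamma(1+\alpha)},
\]
so \eqref{eq:discard} becomes \eqref{eq:key}.
\end{proof}

\subsection{Step 4: Expectation, variance and Berry--Esseen bound}

For complex $s$ near $0$, we have $z=e^s$ in \eqref{eq:alpha} if we take
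\begin{equation}\label{eq:alphas}
\alpha=\alpha(s):=\frac{\sqrt{1+8e^s}-3}{2}=\frac23s+\frac5{27}s^2+O(|s|^3).
\end{equation}
Fix $0<\rho\le1/(4\ell)$ so small that $\alpha(s)$ is analytic and $|\alpha(s)|\le|s|$ for $|s|<\rho$. By Proposition \ref{prop:key}, the quotient of $\EE e^{sf_0(P_n)}$ by the main term of \eqref{eq:key} equals $1+O(n^{2\ell|s|-1}(\log n)^2)$ on this disc. The quotient is analytic, equals $1$ at $s=0$ and tends to $1$ uniformly as $n\to\infty$. Let $R_n(s)$ be its principal logarithm. The cumulant generating function of $f_0(P_n)$ is then analytic for $|s|<\rho$ and given by
\begin{equation}\label{eq:cgf}
K_n(s)=\alpha(s)L_n-\ell\log\Gamma(1+\alpha(s))+R_n(s),\qquad R_n(s)=O\big(n^{2\ell|s|-1}(\log n)^2\big).
\end{equation}
On the circle $|s|=1/\log n$ we have $n^{2\ell|s|}=e^{2\ell}$, so Cauchy's estimate yields
\begin{equation}\label{eq:cauchy}
R_n^{(k)}(0)=O\big(k!\,(\log n)^{k+2}n^{-1}\big),\qquad k\ge1.
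\end{equation}
By \eqref{eq:loggamma} and \eqref{eq:alphas}, the Taylor series of $K_n-R_n$ up to second order is
\[
(L_n+\gamma\ell)\Big(\frac23s+\frac5{27}s^2\Big)-\frac{\pi^2\ell}{27}s^2.
\]
The expectation and the variance of $f_0(P_n)$ are $\mu:=K_n'(0)$ and $\sigma^2:=K_n''(0)$, so \eqref{eq:mean} and \eqref{eq:var} follow.

In particular, $\sigma^2$ is of order $\log n$, and \eqref{eq:cgf} shows that $K_n(s)=O(\sigma^2)$ for $|s|<\rho$. By Cauchy's estimate again,
\[
K_n(s)=\mu s+\tfrac12\sigma^2s^2+O(\sigma^2|s|^3),\qquad|s|\le\rho/2.
\]
Put $Y:=(f_0(P_n)-\mu)/\sigma$. Taking $s=\mathrm it/\sigma$ gives $\EE e^{\mathrm itY}=e^{-t^2/2+w}$ with $w=O(|t|^3/\sigma)$. Choose $\delta\in(0,\rho/2]$, depending only on $P$, such that $|w|\le t^2/4$ for $|t|\le\delta\sigma$. Since $|e^w-1|\le|w|e^{|w|}$,
\[
\big|\EE e^{\mathrm itY}-e^{-t^2/2}\big|=O\big(\sigma^{-1}|t|^3e^{-t^2/4}\big),\qquad|t|\le\delta\sigma.
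\]
Inequality \eqref{eq:esseen} with $T=\delta\sigma$ now bounds the left-hand side of \eqref{eq:BE} by $O(\sigma^{-1})=O((\log n)^{-1/2})$. Theorem \ref{thm:main} is proved.\qed

\end{document}
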